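# Coexistence under strong interspecific competition in the spatial Lotka–Volterra model

Claude

*Autonomous unpublished manuscript*

**Abstract.** When interspecific competition is stronger than intraspecific competition, the stochastic spatial Lotka–Volterra model of Neuhauser and Pacala is expected to have no coexistence and, off a critical surface, a dominant type. We show that both expectations can fail in every dimension $d\ge2$. For almost every pair of competition parameters $\alpha_0,\alpha_1>1$ we construct a symmetric finite range kernel and an open set of fecundity ratios for which both monocultures are stable and coexistence holds. For $d\ge3$ there is a continuum of extremal stationary distributions. With equal fecundities the same holds for every $\alpha_0=\alpha_1>1$, for a kernel which has mean zero but is not symmetric. All of these conclusions persist under small changes of the parameters and the kernel.

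## 1. Introduction

Let $p$ be a probability kernel on $\mathbb Z^d$ with $p(0)=0$. For $\xi\in\{0,1\}^{\mathbb Z^d}$ write $p\xi(x)=\sum_yp(y)\xi(x+y)$. The Lotka–Volterra model of Neuhauser and Pacala [11] is the spin-flip system in which site $x$ changes to type $i$ at rate $c_i(p\xi(x))$, where

$$
c_1(f)=\frac{\lambda f\,(1-f+\alpha_0f)}{\lambda f+1-f},\qquad
c_0(f)=\frac{(1-f)\,(f+\alpha_1(1-f))}{\lambda f+1-f}.\tag{1.1}
$$

Here $\lambda>0$ is the ratio of the two fecundities, and $\alpha_i>0$ measures the effect of the other type on the death rate of type $i$. We denote this process by $\mathrm{LV}(\lambda,\alpha_0,\alpha_1;p)$. We call $p$ *admissible* if it is finitely supported and irreducible, with mean zero and covariance matrix $\sigma^2I$. It is *symmetric* if $p(x)=p(-x)$.

*Coexistence* holds if some stationary distribution is carried by configurations with infinitely many sites of each type. Type $i$ *takes over* if, from every initial state with infinitely many $i$'s, each site almost surely ends up in state $i$.

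Cox and Perkins [4] found all the stationary distributions, and their domains of attraction, when $\lambda=1$, $p$ is symmetric and $\alpha_0=\alpha_1$ is slightly less than $1$. Our subject is the opposite regime,

$$
\alpha_0,\alpha_1>1,\qquad 1/\alpha_0<\lambda<\alpha_1.\tag{1.2}
$$

Under (1.2) the mean-field equation $u'=(1-u)c_1(u)-uc_0(u)$ has stable equilibria at $0$ and $1$, separated by an unstable one. This is Case 2 in the classification of Durrett and Levin [5], which predicts that the spatial model has a dominant type, selected by the direction in which a front moves. For $\lambda=1$, Conjecture 2 of [11] says that the 1's take over if $\alpha_0>\alpha_1>1$. Cox, Durrett and Perkins proved an asymptotic form of it.

**Theorem A** ([3], Section 1.3). *Let $d\ge3$, $\lambda=1$ and $0<\eta<1$, and let $p$ be symmetric and admissible. If $\alpha_0>1$ is close enough to $1$ and $\alpha_1-1<(1-\eta)(\alpha_0-1)$, then the 1's take over.*

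We will show that the prediction is false in general. Fix a subgroup $\Gamma\subset\mathbb Z^d$ and an isomorphism $\mathbb Z^2\to\Gamma$. Densities in a coset of $\Gamma$ are computed along the images of growing squares. The main examples are $\Gamma=\mathbb Z^2\times\{0\}$ for $d\ge3$, whose cosets are layers, and $\Gamma=k\mathbb Z^2$, $k\ge1$, for $d=2$.

**Definition.** Let $0<\varepsilon<1/2$. The process is *$(\Gamma,\varepsilon)$-stable* if the following hold.

- **(S1)** There is a $u_0<1$ such that, for each coset $C$ and each type $i$, if the initial law restricted to $C$ is a product measure giving type $i$ density at least $u_0$, then $P(\xi_t(x)=i)\ge1-\varepsilon$ for all $x\in C$ and $t\ge0$.
- **(S2)** For every map $\sigma:\mathbb Z^d/\Gamma\to\{0,1\}$ there is a stationary distribution under which, almost surely, type $\sigma(C)$ has lower density at least $1-\varepsilon$ in $C$ for every coset $C$.

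Our main result involves an explicit real analytic function $\Delta(\alpha_0,\alpha_1)$ on $(0,\infty)^2$, defined in (2.5). It is nonzero at all points near $(1,1)$ with $\alpha_0\ne\alpha_1$. Its zero set is therefore closed and has Lebesgue measure zero.

**Theorem 1.1.** *Let $d\ge2$, let $\Gamma$ and $\varepsilon$ be as above, and let $\alpha_0,\alpha_1>1$ satisfy $\Delta(\alpha_0,\alpha_1)\ne0$. There are a $\lambda\in(1/\alpha_0,\alpha_1)$ and a symmetric admissible kernel $p$ such that $\mathrm{LV}(\lambda,\alpha_0,\alpha_1;p)$ is $(\Gamma,\varepsilon)$-stable. The same is true for all parameters sufficiently close to $(\lambda,\alpha_0,\alpha_1)$ and all kernels sufficiently close to $p$ in total variation.*

The next result keeps the symmetry between the types and gives up the symmetry of the kernel.

**Theorem 1.2.** *Let $d\ge2$, let $\Gamma$ and $\varepsilon$ be as above, and let $\alpha>1$. There is an admissible kernel $p$ such that $\mathrm{LV}(1,\alpha,\alpha;p)$ is $(\Gamma,\varepsilon)$-stable. The same is true for all sufficiently close parameters and kernels.*

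**Corollary 1.3.** *In the setting of either theorem, including the nearby parameters and kernels, neither type takes over. If $\Gamma\ne\mathbb Z^d$, then coexistence holds with a translation invariant stationary distribution, and there are at least $2^{|\mathbb Z^d/\Gamma|}$ mutually singular extremal stationary distributions. In particular there is a continuum of them when $d\ge3$.*

Thus, in the region (1.2), no complete convergence theorem with finitely many limits can hold for all symmetric kernels. Theorem 1.2 also shows that Conjecture 2 of [11] does not extend to all admissible kernels.

**Remark 1** (What is not proved). Our kernels are specially constructed. Each is a small perturbation, in total variation, of the uniform distribution on a large square in $\Gamma$. We do not settle the case in which $\lambda=1$ and $p$ is symmetric, so Conjecture 2 of [11] itself remains open. The theorems show that its prediction can fail when either one of these two assumptions is dropped.

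**Remark 2** (Comparison with earlier work). Stability of two phases on an open set of parameters goes back to Toom [13]. Bennett and Grinstein [1] explained it by front speeds that depend on direction. Liu, Guo and Evans [10] observed the effect numerically in the quadratic contact process; see Bessonov and Durrett [2] for rigorous work on a version of that model. Maintaining a polymorphism by weakly coupling bistable systems is an idea of Karlin and McGregor [8].

Theorem 1.2 follows this pattern, but Theorem 1.1 meets an obstruction. For a symmetric kernel, the direction of a front in the long range limit is decided by an equal area rule which does not involve the kernel or the direction; compare Ermentrout and McLeod [6]. So direction dependence has to come from fluctuations. We produce it with rare jumps to two fixed distant sites. At second order in the jump probability, these jumps shift the equal area rule by one amount for fronts parallel to them and by another for fronts that they cross. The difference is $\Delta$.

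Here is an outline of the proof. Until Section 5 we work on $\mathbb Z^2$, with $|x|=\max_i|x_i|$ and the kernel

$$
p_L=(1-w)J_L+w\sum_zr(z)\delta_{Lz}.\tag{1.3}
$$

Here $J_L$ is uniform on $\{0<|x|\le L\}$, and $r$ is a finitely supported law on $\mathbb Z^2\setminus\{0\}$. We choose first $r$, then a small $w$, and finally a large $L$. As $L\to\infty$, $J_L\xi$ acts as a deterministic field, while the interaction through $r$ remains random. Section 2 expands the equilibrium of the resulting system in $w$. Section 3 uses the expansion to build barriers for type 1 in some directions and for type 0 in others. Section 4 shows that barriers force half-planes to advance, and applies Toom's theorem. The main results are proved in Section 5.

## 2. A sparse system and its equilibrium

Put

$$
g=c_0+c_1,\qquad\Psi=c_1/g,\qquad v=\Psi(1-\Psi),\qquad M(\lambda)=\int_0^1(\Psi(f)-f)\,df.
$$

For all positive parameters, $g>0$ on $[0,1]$ and

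$$
\frac{\Psi(f)}{1-\Psi(f)}=\frac f{1-f}\cdot\frac{\lambda(1+(\alpha_0-1)f)}{1+(\alpha_1-1)(1-f)}.\tag{2.1}
$$

Hence $M'(\lambda)>0$, and $M$ increases from $-1/2$ to $1/2$. Its unique zero $\lambda_*$ is an analytic function of $(\alpha_0,\alpha_1)$.

Now fix $\alpha_0,\alpha_1>1$. Then $c_1'>0>c_0'$ on $[0,1]$, so the process is attractive and $\Psi'>0$. The last factor in (2.1) is increasing in $f$. Therefore $\Psi(f)-f$ has constant sign on $(0,1)$ unless (1.2) holds, in which case it is first negative and then positive. It follows that $\lambda_*$ satisfies (1.2), and that at $\lambda=\lambda_*$,

$$
W_*(u):=\int_0^u(f-\Psi(f))\,df>0\qquad\text{for }0<u<1.\tag{2.2}
$$

From now on $\lambda$ lies in a small fixed neighborhood of $\lambda_*$, and all constants are uniform in $\lambda$. Since $c_1(1)=\alpha_0>1/\lambda=-c_0'(1)$, there are $\eta_0>0$, $a>0$ and $\theta\in(0,1)$ such that

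$$
c_1(f)\ge a,\qquad c_0(f)\le\theta a(1-f)\qquad\text{for }f\ge1-5\eta_0.\tag{2.3}
$$

We take $\eta_0$ so small that also $\Psi(f)\le f$ on $[0,\eta_0]$ and $\Psi(f)\ge f$ on $[1-\eta_0,1]$.

Exchanging the two types replaces $(\lambda,\alpha_0,\alpha_1)$ by $(1/\lambda,\alpha_1,\alpha_0)$. It replaces $g(f)$ by $g(1-f)$ and $\Psi(f)$ by $1-\Psi(1-f)$. So statements about type 1 have counterparts for type 0.

Given a *field* $h:\mathbb Z^2\to[0,1]$, the *sparse system* $\zeta_t$ is the spin-flip system on $\mathbb Z^2$ in which site $k$ changes to type $i$ at rate

$$
c_i\Big((1-w)h(k)+w\sum_zr(z)\zeta(k+z)\Big).
$$

It is monotone in the initial state and in the field. The constants in the next two lemmas do not depend on $h$ or $r$.

**Lemma 2.1.** *For small $w$, two sparse systems with fields $h,h'$ and arbitrary initial states can be coupled so that*

$$
P(\zeta_t(k)\ne\zeta_t'(k))\le e^{-ct}+C\|h-h'\|_\infty.
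$$

*In particular there is a unique stationary law. It can be coupled with the product measure with densities $\Psi(h(k))$ so that each site differs with probability at most $Cw$.*

*Proof.* Use the basic coupling, and let $f,f'$ be the arguments of the two rate functions at $k$. A discrepancy at $k$ is removed at rate at least $\min g-C|f-f'|$ and created at rate at most $C|f-f'|$. So its probability $D_t(k)$ satisfies

$$
\partial_tD_t(k)\le-(\min g)D_t(k)+C\|h-h'\|_\infty+Cw\sup_jD_t(j).
$$

Gronwall's inequality gives the first claim. For the last claim, compare in the same way with the system for which $w=0$, using $|f-f'|\le w$. ∎

Define

$$
R(f,h)=\tfrac12v(h)\Psi''(f)+\frac{g'(f)\,g(h)}{g(f)(g(f)+g(h))}\big[v(h)\Psi'(f)-v(f)\Psi'(h)\big].
$$

**Lemma 2.2.** *Let $u(k)$ be the stationary density at $k$, and put $\bar f(k)=(1-w)h(k)+w\sum_zr(z)u(k+z)$. Then $u=\Psi(\bar f)+O(w^2)$. If $r$ is uniform on $\{z,-z\}$, then*

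$$
u(k)=\Psi(\bar f(k))+\frac{w^2}4\sum_\pm R\big(h(k),h(k\pm z)\big)+O(w^3).\tag{2.4}
$$

*Proof.* Write the argument of the rates at $k$ as $\bar f(k)+w\chi_k$, where $\chi_k=\sum_zr(z)(\zeta(k+z)-u(k+z))$. The generator sends $\zeta(k)$ to $c_1-g\zeta(k)$, evaluated at this argument. Stationarity and Taylor's theorem give

$$
0=g\,(\Psi-u(k))-wg'E[\chi_k\zeta(k)]+\frac{w^2}2E\big[\chi_k^2(c_1''-g''\zeta(k))\big]+O(w^3),
$$

with all functions evaluated at $\bar f(k)$. By Lemma 2.1, covariances between distinct sites are $O(w)$. This proves the first claim.

Now let $r$ be uniform on $\{z,-z\}$. A subscript $\pm$ on a function denotes evaluation at $\bar f(k\pm z)$. Note that $\bar f=h+O(w)$ and

$$
c_1'-g'\Psi=g\Psi',\qquad c_1''-g''\Psi=g\Psi''+2g'\Psi'.
$$

By Lemma 2.1, the last expectation above equals $\frac14(v_++v_-)(g\Psi''+2g'\Psi')+O(w)$.

Let $C_\pm=\operatorname{Cov}(\zeta(k),\zeta(k\pm z))$, so that $E[\chi_k\zeta(k)]=(C_++C_-)/2$. Apply the generator to the product of the centered spins at $k$ and $k\pm z$. Expand to first order in $w$, and use Lemma 2.1 in the terms that carry a factor $w$. This gives

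$$
0=-(g+g_\pm)C_\pm+\frac w2\big(g\Psi'v_\pm+g_\pm\Psi'_\pm v\big)+O(w^2).
$$

Substituting, we find

$$
u(k)-\Psi=\frac{w^2}4\sum_\pm\Big\{\tfrac12\Psi''v_\pm+\frac{g'}g\Big[\Psi'v_\pm-\frac{g\Psi'v_\pm+g_\pm\Psi'_\pm v}{g+g_\pm}\Big]\Big\}+O(w^3).
$$

The expression in braces is $R(\bar f(k),\bar f(k\pm z))$, and (2.4) follows. ∎

With $\lambda=\lambda_*$, define

$$
I_\parallel=\int_0^12R(f,f)\,df,\qquad I_\perp=\int_0^1[R(f,0)+R(f,1)]\,df,\qquad\Delta=I_\parallel-I_\perp.\tag{2.5}
$$

These are analytic functions of $(\alpha_0,\alpha_1)\in(0,\infty)^2$. Exchanging the types replaces $R(f,h)$ by $-R(1-f,1-h)$. Hence it changes the signs of $M$, $I_\parallel$ and $I_\perp$.

**Lemma 2.3.** *As $(\alpha_0,\alpha_1)\to(1,1)$, $\Delta=(\alpha_0-\alpha_1)(\frac16+o(1))$.*

*Proof.* Put $a_i=\alpha_i-1$ and $s=|a_0|+|a_1|$. Then $\lambda_*=1+O(s)$. In $C^2[0,1]$ we have

$$
\Psi(f)=f+O(s),\qquad g(f)=1+a_0f^2+a_1(1-f)^2+O(s^2).
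$$

Since $2R(f,f)=v\Psi''$, two integrations by parts give

$$
I_\parallel=\int_0^1f(1-f)\Psi''\,df+O(s^2)=-2M(\lambda_*)+O(s^2)=O(s^2).
$$

Since $v(0)=v(1)=0$,

$$
I_\perp=-\int_0^1f(1-f)g'(f)\,df+O(s^2)=-\frac{a_0-a_1}6+O(s^2).
$$

Exchanging the types shows that $\Delta=0$ on the diagonal. So $\Delta/(a_0-a_1)$ is analytic, and its value at $a_0=a_1=0$ is $1/6$. ∎

## 3. Barriers

Fix $n\in\mathbb Z^2\setminus\{0\}$, and let $|n|_1$ be its $\ell^1$ norm. Let $J^n$ be the law of $n\cdot X$ for $X$ uniform on $[-1,1]^2$. Let $r^n$ be the law of $n\cdot z$ under $r$. For a probability measure $K$ on $\mathbb R$ write $K\psi(s)=\int\psi(s+t)K(dt)$.

For a Lipschitz function $\psi:\mathbb R\to[0,1]$, let $\mathcal U\psi(s)$ be the stationary density at $0$ of the sparse system with field $h(k)=\psi(s+n\cdot k)$. The density at site $k$ is then $\mathcal U\psi(s+n\cdot k)$. By Lemma 2.1, $\mathcal U$ is Lipschitz for the sup norm, and so $\mathcal U\psi$ is a Lipschitz function.

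**Definition.** A *1-barrier in direction $n$* is a nonincreasing Lipschitz function $\phi:\mathbb R\to\mathbb R$ such that $\phi(+\infty)<0$, $1-2\eta_0\le\phi(-\infty)<1$, and, for some $\delta>0$,

$$
J^n\,\mathcal U(\phi^+)\ge\phi+\delta.\tag{3.1}
$$

A *0-barrier* is a 1-barrier for the system with the types exchanged.

We start with a form of the equal area rule. What matters most is that the width $y_0$ below does not depend on $K$. The proof uses a two-step Lyapunov function of the kind known for symmetric threshold networks [7].

**Lemma 3.1.** *Let $0<\eta\le\eta_0$. There is a $y_0=y_0(\eta,n)$ such that the following holds for every smooth $S:[0,1]\to\mathbb R$ which is negative outside $(\eta,1-\eta)$, provided $\gamma>0$ and $|\lambda-\lambda_*|$ are small enough, depending on $S$ and $\eta$. Suppose that*

$$
M(\lambda)+\gamma\int_0^1S(f)\,df>0.
$$

*Let $K$ be a symmetric, compactly supported probability measure with $\int|t|K(dt)\le|n|_1+1$. Then there is a nonincreasing $u:\mathbb R\to[0,1]$, vanishing on $(0,\infty)$, such that:*

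1. *$u=\Psi(Ku)+\gamma S(Ku)$ wherever $u>0$;*
2. *$u(-\infty)\ge1-\eta$;*
3. *if $m=J^nu$ and $\eta<m(s)<1-\eta$, then $m(s-y_0)\ge1-\eta$ and $m(s+y_0)\le\eta$.*

*Proof.* For small $\gamma$, the function $F=(\Psi+\gamma S)^+$ is continuous and nondecreasing, with values in $[0,1]$. Put

$$
H(u)=\int_0^uF(f)\,df,\qquad W(u)=u^2/2-H(u).
$$

On $[0,\eta]$ we have $F(f)\le f$, and so $W\ge0$. Let $b=\min_{[\eta,1-\eta]}W_*$, which is positive by (2.2). For small $\gamma$ and $|\lambda-\lambda_*|$ we have $W\ge b/2$ on $[\eta,1-\eta]$. Finally, $W(1)\le-M-\gamma\int S<0$. Hence every minimizer of $W$ lies in $(1-\eta,1]$. Fix one, $\bar u$. Since $W'(u)=u-F(u)$ and $F\le1$, we have $F(\bar u)=\bar u$.

Let $G(u)=\max_{0\le f\le1}(uf-H(f))$. As $H$ is convex, for each $f$ the function $u\mapsto G(u)-uf$ attains its minimum $-H(f)$ at $u=F(f)$. Put

$$
V(u)=G(u)-u^2/2-W(\bar u).
$$

Taking $f=u$ in the definition of $G$ gives $V(u)\ge W(u)-W(\bar u)\ge0$. Also $V(\bar u)=0$.

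Define $u_0=\bar u\,1_{(-\infty,0]}$ and $u_{j+1}=1_{(-\infty,0]}F(Ku_j)$. Each $u_j$ is nonincreasing and equals $\bar u$ near $-\infty$, and $u_{j+1}\le u_j$. The limit $u$ satisfies (1). For functions which vanish on $(0,\infty)$ and equal $\bar u$ near $-\infty$, set

$$
\mathcal E(\psi,\psi')=\int_{-\infty}^0[V(\psi)+V(\psi')]\,ds+\frac12\iint(\psi(s)-\psi'(s+t))^2K(dt)\,ds.
$$

This is symmetric in $(\psi,\psi')$ because $K$ is symmetric. For $s\le0$, the terms that involve $\psi(s)$ add up to $G(\psi(s))-\psi(s)K\psi'(s)$ plus a constant. So $u_{j+1}$ minimizes $\mathcal E(\cdot,u_j)$, and

$$
\mathcal E(u_{j+1},u_j)\le\mathcal E(u_j,u_{j-1})\le\dots\le\mathcal E(u_0,u_0)\le\tfrac12(|n|_1+1).
$$

By Fatou's lemma,

$$
\int_{-\infty}^0[W(u(s))-W(\bar u)]\,ds\le\tfrac12(|n|_1+1).
$$

It follows that $u(-\infty)$ minimizes $W$, which gives (2). It also follows that $\{\eta\le u\le1-\eta\}$ has length at most $(|n|_1+1)/b$. Since $u$ is monotone and $J^n$ is supported in $[-|n|_1,|n|_1]$, the interval $\{\eta<m<1-\eta\}$ is longer by at most $2|n|_1$. This gives (3). ∎

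**Lemma 3.2.** *Let $u$ and $m$ be as in Lemma 3.1. Suppose that, for some $\delta_1>0$, $\mathcal Um\ge u+\delta_1$ wherever $u>0$. Then there is a 1-barrier in direction $n$.*

*Proof.* The function $m$ is Lipschitz because $J^n$ has a bounded density and $u$ is monotone. Take $\phi=m-\delta$ with $0<\delta\le\eta_0$. If $\delta$ is small, Lemma 2.1 gives $\mathcal U(\phi^+)\ge u$ wherever $u>0$. This inequality is trivial where $u=0$. Applying $J^n$ gives $J^n\mathcal U(\phi^+)\ge m=\phi+\delta$. The conditions at $\pm\infty$ are clear. ∎

We now treat the symmetric kernels. Put $I_n=I_\perp$ for $n=\pm e_1$, and $I_n=I_\parallel$ for $n=\pm e_2$.

**Proposition 3.3.** *Let $\beta>0$, and let $r$ be uniform on $\{ye_1,-ye_1\}$ for a sufficiently large integer $y$. If $w$ and $|\lambda-\lambda_*|$ are small enough, then for $n\in\{\pm e_1,\pm e_2\}$:*

- *there is a 1-barrier in direction $n$ if $M(\lambda)+\frac14w^2I_n\ge\beta w^2$;*
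- *there is a 0-barrier in direction $n$ if $M(\lambda)+\frac14w^2I_n\le-\beta w^2$.*

*Proof.* By exchanging the types, it is enough to prove the first statement. Let $B\ge1$ bound $|R|$ and its first derivatives. Let $R_n$ be the integrand that defines $I_n$ in (2.5), taken at $\lambda_*$. For small $\eta$ we can choose a smooth $S$ with

$$
S\le R_n-4B\eta\ \text{ on }[0,1],\qquad S\le-3B\ \text{ outside }(\eta,1-\eta),\qquad\int_0^1S\ge I_n-2\beta.
$$

Take $y\ge y_0(\eta,n)$ and $w\le1/y$. Apply Lemma 3.1 with $\gamma=w^2/4$ and $K=(1-w)J^n+wr^n$. We claim that, for $\lambda$ close to $\lambda_*$ and all $s$,

$$
\sum_\pm R\big(m(s),m(s\pm y\,n\cdot e_1)\big)\ge S(m(s))+B\eta.\tag{3.2}
$$

If $m(s)\notin(\eta,1-\eta)$, the left side is at least $-2B$, which suffices. Suppose that $m(s)\in(\eta,1-\eta)$. For $n=\pm e_2$ the left side is $2R(m(s),m(s))$. For $n=\pm e_1$, Lemma 3.1(3) shows that it is within $2B\eta$ of $R(m(s),0)+R(m(s),1)$. Replacing $\lambda$ by $\lambda_*$ costs at most a further $B\eta$. This proves (3.2).

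Let $U=\mathcal Um$. By (2.4) and (3.2),

$$
U\ge\Psi\big((1-w)m+w\,r^nU\big)+\tfrac14w^2\big(S(m)+B\eta\big)-O(w^3).
$$

We have $Ku=(1-w)m+w\,r^nu=m+O(w)$. So, wherever $u>0$,

$$
u=\Psi\big((1-w)m+w\,r^nu\big)+\tfrac14w^2S(m)+O(w^3).
$$

Put $D=\sup(u-U)^+$. For small $w$, subtraction gives

$$
u-U\le CwD-\tfrac18B\eta w^2\qquad\text{wherever }u>0.
$$

Elsewhere $u-U\le0$. Thus $D\le CwD$, and so $D=0$. Lemma 3.2 now applies with $\delta_1=B\eta w^2/8$. ∎

For kernels that are not symmetric, a first order expansion is enough. Put

$$
z_1=e_1,\quad z_2=e_2,\quad z_3=-e_1-e_2,\qquad n_1=(2,-1),\quad n_2=(-1,2),\quad n_3=(-1,-1).
$$

Then $\sum z_j=\sum n_i=0$, $n_i\cdot z_i=2$, and $n_i\cdot z_j=-1$ for $i\ne j$.

**Proposition 3.4.** *Let $\lambda=1$ and $\alpha_0=\alpha_1>1$. Let $r$ be uniform on $\{yz_1,yz_2,yz_3\}$ for a sufficiently large integer $y$. For small $w$ there are barriers for both types in each of the directions $n_1,n_2,n_3$.*

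*Proof.* By symmetry $M(1)=0$, and it is enough to consider type 1. Fix $n=n_i$. Lemma 2.2 gives, uniformly in the profile $m$,

$$
\mathcal Um=\Psi(m)+w\Psi'(m)\big(r^n\Psi(m)-m\big)+O(w^2).
$$

Since $\int_0^1\Psi=1/2$, we have $\int_0^1\Psi'(f)(\frac23-f)\,df=\frac16$. So for small $\eta$ there is a smooth $S$ with $\int S>0$ such that

$$
S(f)\le\Psi'(f)\big(\tfrac23-\eta-f\big)-\eta\ \text{ on }[0,1],\qquad S\le-1-\max\Psi'\ \text{ outside }(\eta,1-\eta).
$$

Apply Lemma 3.1 with $\gamma=w$ and $K=J^n$, and take $y\ge y_0$. If $\eta<m(s)<1-\eta$, then

$$
r^n\Psi(m)(s)\ge\tfrac23\Psi(m(s-y))\ge\tfrac23-\eta.
$$

Hence $\Psi'(m)(r^n\Psi(m)-m)\ge S(m)+\eta$ everywhere. For small $w$ we obtain $\mathcal Um\ge u+\eta w/2$ wherever $u>0$, and Lemma 3.2 applies. ∎

## 4. Invasion and stability

In this section $\lambda$, $r$ and $w\le\eta_0$ are fixed, with $w$ small enough for Lemma 2.1. The kernel is $p_L$ from (1.3). Its range is at most $\ell L$ for some fixed $\ell$. Constants do not depend on $L$. The symbol $o(1)$ denotes a quantity which tends to zero as $L\to\infty$, uniformly in space, in bounded time intervals, and in the initial state.

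We need two estimates for systems whose rates are bounded Lipschitz functions of $p_L\xi(x)$. Some sites may be frozen. First, suppose that two such systems have rate functions which differ by at most $\rho$ at $x$. Under the basic coupling, the discrepancy probabilities satisfy

$$
\partial_tD_t(x)\le Cp_LD_t(x)+C\rho.\tag{4.1}
$$

Second, for a deterministic initial state,

$$
\operatorname{Var}(J_L\xi_t(x))\le C_tL^{-2}.\tag{4.2}
$$

To prove (4.2), note from (4.1) that flipping site $y$ at time $s$ changes the conditional mean of $J_L\xi_t(x)$ by at most $J_Le^{C(t-s)p_L}1_{\{y\}}(x)$. Each of these numbers is at most $e^{Ct}L^{-2}$, and their sum over $y$ is at most $e^{Ct}$. So the martingale $E[J_L\xi_t(x)\mid\mathcal F_s]$ accumulates predictable quadratic variation at rate at most $Ce^{2Ct}L^{-2}$.

**Proposition 4.1.** *Suppose there is a 1-barrier in direction $n$. Let $\varepsilon_1>0$ be sufficiently small, and let $A>0$. For all sufficiently large $T$, and all $L\ge L_0(T)$, the Lotka–Volterra process with kernel $p_L$ has the following property. If $J_L\xi_0\ge1-\varepsilon_1$ on $\{n\cdot x\le0\}$, then*

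$$
EJ_L\xi_T\ge1-\varepsilon_1/4\qquad\text{on }\{n\cdot x\le AL\}.
$$

*Proof.* Let $\phi$ and $\delta$ be as in (3.1). Put $m_t=EJ_L\xi_t$ and $\phi_b(x)=\phi(n\cdot x/L-b)$. Choose $\tau$ with $e^{-c\tau}\le\delta/4$, where $c$ is as in Lemma 2.1.

*Step 1: getting above the barrier.* Comparison with the all-one configuration in (4.1) gives $1-m_t\le e^{Ctp_L}(1-m_0)$. Hence, for $t\le\tau$ and $n\cdot x\le-A_0L$,

$$
1-m_t(x)\le e^{C\tau}\varepsilon_1+\sum_{j>A_0/(\ell|n|_1)}\frac{(C\tau)^j}{j!}.
$$

This is less than $1-\phi(-\infty)$ if $\varepsilon_1$ is small and $A_0$ is large. Since $\phi(+\infty)<0$, there is a $b_0$, independent of $L$, such that $m_t\ge\phi_{b_0}$ everywhere for all $t\le\tau$.

*Step 2: moving the barrier.* Let $\zeta_t$ start from $\xi_0$ and have the same rates as $\xi_t$, except that $J_L\xi_t(x)$ is replaced by $m_t(x)$. By (4.2), the basic coupling and Gronwall's inequality,

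$$
P(\xi_t(x)\ne\zeta_t(x))=o(1).
$$

On each coset of $L\mathbb Z^2$, $\zeta$ is a sparse system with a time dependent field.

Suppose that $m_s\ge\phi_b$ for all $s\in[t-\tau,t]$, where $t\le T$. Monotonicity and Lemma 2.1 give

$$
E\zeta_t(x)\ge\mathcal U(\phi^+)(n\cdot x/L-b)-\delta/4.
$$

Apply $J_L$. Since $\mathcal U(\phi^+)$ is Lipschitz, the resulting Riemann sums converge uniformly. So for large $L$, (3.1) yields

$$
m_t\ge\phi_b+\delta/2.\tag{4.3}
$$

As $|\partial_tm_t|\le C$, the bound $m_s\ge\phi_b$ then holds for a further time $\delta/(2C)$. By induction, (4.3) holds from time $t$ until time $T$.

Choose $\kappa>0$ so that $\phi_b+\delta/2\ge\phi_{b+\kappa}$. At time $t+\tau$ the argument can be repeated with $b+\kappa$ in place of $b$. Together with Step 1, this shows that

$$
m_t\ge\phi_{b_0+\kappa\lfloor t/\tau\rfloor}\qquad\text{for }t\le T.\tag{4.4}
$$

*Step 3: removing the remaining 0's.* Fix $\tau_1$ and $A_1$, to be chosen below, and let $\mathcal H=\{n\cdot x\le(A+A_1)L\}$. For large $T$, (4.4) gives $m_t\ge1-3\eta_0$ on $\mathcal H$ for $t\in[T-\tau_1,T]$. By (4.2) and the bound $w\le\eta_0$, there we have $p_L\xi_t(x)\ge1-5\eta_0$ with probability $1-o(1)$. By (2.3), $q_t=1-E\xi_t$ satisfies

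$$
\partial_tq_t\le-aq_t+\theta a\,p_Lq_t+o(1)\qquad\text{on }\mathcal H\times[T-\tau_1,T].
$$

Consider a rate $\theta a$ random walk with kernel $p_L$, started at $x$. The Feynman–Kac formula gives

$$
q_T(x)\le e^{-(1-\theta)a\tau_1}+P(\text{the walk leaves }\mathcal H\text{ by time }\tau_1)+o(1).
$$

Choose $\tau_1$, and then $A_1$, so that each of the first two terms is at most $\varepsilon_1/16$ whenever $n\cdot x\le(A+|n|_1)L$. Applying $J_L$ completes the proof. ∎

We will use Toom's stability theorem in the following form. See [13], and [12] for a recent treatment.

**Theorem B** (Toom). *Let $Z_1,\dots,Z_j$ be finite nonempty subsets of $\mathbb Z^2$ whose convex hulls have empty intersection. For each $\varepsilon'>0$ there is a $q>0$ with the following property. Consider a random set of "errors" in $\mathbb Z^2\times\mathbb N$ which contains any given finite set $E$ with probability at most $q^{|E|}$. Let $X_k(z)\in\{0,1\}$ satisfy $X_0\equiv1$. Suppose that $X_{k+1}(z)=1$ whenever $(z,k+1)$ is not an error and $X_k\equiv1$ on $z+Z_i$ for some $i$. Then $P(X_k(z)=1)\ge1-\varepsilon'$ for all $k$ and $z$.*

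For $\rho>0$, let $\xi^\rho$ be the attractive system on $\mathbb Z^2$ with rates

$$
0\to1\ \text{ at rate }(c_1(p_L\xi)-\rho)^+,\qquad1\to0\ \text{ at rate }c_0(p_L\xi)+\rho.
$$

Let $\nu^\rho$ be its upper invariant measure.

**Proposition 4.2.** *Suppose there are 1-barriers in directions $n_1,\dots,n_j$ with $\sum n_i=0$. Given $\varepsilon>0$, if $\rho$ is small enough and $L$ is large enough, then $\nu^\rho$ has density at least $1-\varepsilon$.*

*Proof.* Choose $\varepsilon_1\le\varepsilon/2$ and $T$ so that Proposition 4.1 holds in all the directions $n_i$, with

$$
A=\max_i\big[(|n_i|_1+1)\,n_i\cdot n_i+|n_i|_1\big].
$$

Start $\xi^\rho$ from all 1's, and construct it from independent Poisson clocks with uniform marks and monotone updates. Put $B_z=Lz+\{0,\dots,L-1\}^2$. Let $X_k(z)=1$ if $J_L\xi^\rho_{kT}\ge1-\varepsilon_1$ throughout $B_z$, and let $X_k(z)=0$ otherwise. For an integer $N$ to be chosen, put

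$$
Z_i=\{z:|z|\le N,\ n_i\cdot z\le-1\}.
$$

The convex hulls of these sets have empty intersection because $\sum n_i=0$.

We describe the error event at $(0,k+1)$; the others are its translates. Condition on the past up to time $kT$, and measure time from $kT$. Let $\xi'$ be the process in $\Lambda=\{|x|\le(N-2)L\}$ which starts from $\xi^\rho_{kT}$, uses the same clocks as $\xi^\rho$, and has all sites outside $\Lambda$ frozen at $0$. Then $\xi'_t\le\xi^\rho_{kT+t}$. Declare an error if $X_k\equiv1$ on some $Z_i$ but $J_L\xi'_T<1-\varepsilon_1$ somewhere in $B_0$. The update condition of Theorem B then holds.

Suppose that $X_k\equiv1$ on $Z_i$. Let $\tilde\xi$ be the unperturbed process on $\mathbb Z^2$, started from $\xi^\rho_{kT}$ in $\Lambda$ and from 1's outside $\Lambda$. Then

$$
J_L\tilde\xi_0(x)\ge1-\varepsilon_1\qquad\text{whenever }n_i\cdot x\le-(|n_i|_1+1)L.
$$

Indeed, if $|x|\le(N-1)L$, then $x\in B_z$ for some $z\in Z_i$. Otherwise $J_L\tilde\xi_0(x)=1$. Proposition 4.1, translated by $-(|n_i|_1+1)Ln_i$, now gives $EJ_L\tilde\xi_T\ge1-\varepsilon_1/4$ on $B_0$.

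Iterating (4.1) inside $\Lambda$, we get for $|x|\le2L$,

$$
P(\xi'_T(x)\ne\tilde\xi_T(x))\le\sum_{l\ge(N-4)/\ell}\frac{(CT)^l}{l!}+C\rho Te^{CT}.
$$

Fix $N$ large and $\rho$ small, independently of $L$, so that this is at most $\varepsilon_1/4$. Then $EJ_L\xi'_T\ge1-\varepsilon_1/2$ on $B_0$.

For every configuration, $|J_L\xi(x)-J_L\xi(x')|\le C|x-x'|/L$. So we may apply (4.2) and Chebyshev's inequality on a subset of $B_0$ whose size does not depend on $L$. This bounds the conditional probability of an error by some $q_L\to0$.

Given the past, errors at points with mutual distances greater than $2N$ are independent. Condition on successive time layers. In each layer, keep the residue class modulo $2N+1$ that contains the most points of $E$. This shows that a finite set $E$ consists of errors with probability at most $q_L^{|E|/(2N+1)^2}$.

For large $L$, Theorem B gives $P(X_k(0)=1)\ge1-\varepsilon/2$ for all $k$. By translation invariance,

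$$
P(\xi^\rho_{kT}(0)=1)=EJ_L\xi^\rho_{kT}(0)\ge(1-\varepsilon_1)(1-\varepsilon/2)\ge1-\varepsilon.
$$

Let $k\to\infty$. Smaller values of $\rho$ follow by monotonicity. ∎

## 5. Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* Take $\beta=|\Delta|/8$, and fix $r$ as in Proposition 3.3. For small $w$, define $\lambda$ by

$$
M(\lambda)=-\tfrac18w^2(I_\parallel+I_\perp).
$$

Then $\lambda=\lambda_*+O(w^2)$, so (1.2) holds. Moreover,

$$
M(\lambda)+\tfrac14w^2I_\parallel=\tfrac18w^2\Delta,\qquad M(\lambda)+\tfrac14w^2I_\perp=-\tfrac18w^2\Delta.
$$

By Proposition 3.3, one type has barriers in the directions $\pm e_1$, and the other has barriers in the directions $\pm e_2$. We may therefore fix $L$ and $\rho$ so that Proposition 4.2 holds both for the given system and for the system with the types exchanged.

Let $p^\circ$ be the image of $p_L$ under the isomorphism $\mathbb Z^2\to\Gamma$. With kernel $p^\circ$, the cosets of $\Gamma$ evolve as independent copies of the planar process. Now take any kernel close enough to $p^\circ$ in total variation, and any parameters close enough to $(\lambda,\alpha_0,\alpha_1)$. The flip rates then change by at most $\rho$, uniformly in the configuration. By the basic coupling ([9], Section III.1), the process restricted to any one coset dominates a copy of $\xi^\rho$ that starts below it. This holds whatever happens in the other cosets. The corresponding statement holds for the 0's. We verify (S1) and (S2) for type 1.

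In $\xi^\rho$ the up rates are bounded and the down rates are at least $\rho$. So $\nu^\rho$ is dominated by a product measure with some density $u_0<1$. An initial law on a coset which dominates $\nu^\rho$ continues to dominate it at all times. This proves (S1).

For (S2), start from the configuration which equals $\sigma(C)$ on each coset $C$. Let $\mu_\sigma$ be a subsequential limit of the time averages of the laws. It is stationary by the Feller property. If $\sigma(C)=1$, its marginal on $C$ dominates $\nu^\rho$, because this is true at every time.

The measure $\nu^\rho$ is the law of the decreasing limit, as $t\to\infty$, of the states at time $0$ of the processes started from all 1's at time $-t$. It is therefore a translation covariant function of i.i.d. clocks, and so it is ergodic under translations. Hence the 1's have lower density at least $1-\varepsilon$ in $C$, $\mu_\sigma$-almost surely. This proves (S2).

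It remains to find a symmetric admissible kernel arbitrarily close to $p^\circ$. The kernel $p^\circ$ is symmetric and finitely supported. Mix in a small multiple of the nearest neighbor kernel to make it irreducible, and call the resulting covariance matrix $\Sigma$. For large $s$, the matrix $sI-\Sigma$ is diagonally dominant. So it can be written as $\sum_za_zzz^{\mathsf T}$, with $a_z\ge0$ and $z$ ranging over the vectors $e_i$ and $e_i\pm e_j$. Add mass $a_z/(2k^2)$ at each of $\pm kz$, and normalize. The result is symmetric and admissible, and the added mass tends to zero as $k\to\infty$. ∎

*Proof of Theorem 1.2.* Fix $r$ and $w$ as in Proposition 3.4. Both types have barriers in the directions $n_1,n_2,n_3$, which sum to zero. So Proposition 4.2 applies to both types. The kernel $p_L$ has mean zero because $\sum z_j=0$. The rest of the preceding proof applies unchanged, and it yields an admissible kernel. ∎

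*Proof of Corollary 1.3.* Start from a product measure in which type $1-i$ has density in $[u_0,1)$. There are infinitely many $i$'s, but by (S1) the probability of seeing type $i$ at a given site never exceeds $\varepsilon$. So type $i$ does not take over.

Since $\varepsilon<1/2$, the events in (S2) for different $\sigma$ are disjoint Borel sets. Decomposing $\mu_\sigma$ into extremal stationary distributions shows that each of these sets carries an extremal one. This gives the stated number of mutually singular extremal stationary distributions.

Finally, suppose that $\Gamma\ne\mathbb Z^d$. Then $\Gamma$ is contained in a proper subgroup $\Gamma'$ of finite index. Choose $\sigma$ nonconstant and invariant under $\Gamma'$. The measure $\mu_\sigma$ constructed above is $\Gamma'$-invariant and is carried by configurations with infinitely many sites of each type. The average of its finitely many translates is a translation invariant stationary distribution with the same property. ∎
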